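\documentclass[12pt]{article}
\usepackage[a4paper, total={6.5in, 9.5in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Local density of solutions \\ of fully nonlinear fractional equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an arbitrary function can be approximated, together with any number of its derivatives, by exact smooth solutions of a fully nonlinear equation driven by a fractional derivative in some of the space or time variables. The nonlinearity only needs to be smooth and degenerate elliptic.

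Ellipticity cannot be dropped: there are arbitrarily small smooth second order perturbations of the fractional Laplacian for which all the solutions vanish on a set of nearly full measure. For smooth nonlinearities, these two results settle the problem of exact nonlinear approximation left open by Dipierro, Savin and Valdinoci.

We also treat Bellman and Isaacs equations with stable kernels, for which one exterior datum approximates the given function for all the equations at once.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

The purpose of this paper is to extend the local density of solutions of fractional equations from linear to fully nonlinear equations, and to find the structural condition on which this extension depends.\medskip

Fractional Laplacians model diffusion with long jumps, and Caputo derivatives model evolutions with memory. In both cases an equation posed in a ball feels the values of the solution outside the ball, and this leaves a great deal of freedom to the solutions. Dipierro, Savin and Valdinoci~\cite{DSV17} discovered that the $s$-harmonic functions in~$B_1$ are dense in~$C^k(\overline{B_1})$. The same was then proved for the Caputo derivative in~\cite{Buc}, for sums of local operators and fractional Laplacians in~\cite{DSV19}, and for other powers of the Laplacian in~\cite{Kry}. Carbotti, Dipierro and Valdinoci~\cite{CDV18,CDV19} covered all the linear combinations, with constant coefficients, of classical derivatives, fractional Laplacians and Caputo derivatives acting on separate groups of variables, provided that one term is nonlocal.\medskip

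A second approach, due to Ghosh, Salo and Uhlmann~\cite{GSU}, obtains density by duality from unique continuation. It gives quantitative results~\cite{RS}, and it applies to well-posed linear problems with variable coefficients, such as the fractional Laplacian with local terms of lower order~\cite{CMRU}. See also~\cite{BS} for unique continuation for L\'evy operators.\medskip

The models in which these operators occur are mostly nonlinear, while both approaches rest on superposition. In inverse problems for nonlinear equations, density is typically applied to a linearization, see e.g.~\cite{LO,KMS}. In~\cite{DSV19} a logistic equation is treated by modifying one of its coefficients. The closest result to ours is in~\cite{DSV21}, where Dipierro, Savin and Valdinoci consider equations of the type
\begin{equation}\label{DSV}
(-\Delta)^s u=F(X,u,Du,\dots,D^mu)\qquad\text{in }B_1
\end{equation}
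and approximate any given function by functions which satisfy~\eqref{DSV} \emph{up to a small additional forcing term}. Whether this term can be removed was left open there.

This is not a matter of perturbation theory. The Dirichlet problem for a nonlinear equation may have no solution, its linearization may lose derivatives, and a fractional term that acts on some of the variables has no smoothing effect on the others. Indeed, we will see that the answer depends on~$F$.\medskip

To state our results we need some notation. We call \emph{homogeneous operator} of order~$\sigma>0$ on~$\R^d$ a Fourier multiplier~$L$ with the following two properties. First, its symbol~$\ell$ is continuous, with $\ell(-\eta)=\overline{\ell(\eta)}$ and $\ell(t\eta)=t^\sigma\ell(\eta)$ for~$t>0$. Second, there is a finite signed measure~$\mu$ on~$\Sp^{d-1}$ such that
\begin{equation}\label{kernel}
L\phi(y)=\int_{\Sp^{d-1}}\int_0^{\infty}\phi(y+r\theta)\,\frac{dr}{r^{1+\sigma}}\,d\mu(\theta)
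\qquad\text{if }\phi\in C_0^\infty(\R^d)\text{ vanishes near }y.
\end{equation}
The kernel of~$L$ is then the sum of a compactly supported distribution and a finite measure. Thus~$L$ acts on the smooth functions which are bounded with all their derivatives, formula~\eqref{kernel} extends to them, and $Le^{i\eta\cdot y}=\ell(\eta)e^{i\eta\cdot y}$.

The main examples are $(-\Delta)^s$, for any~$s>0$, and the Caputo derivative~$D_t^\alpha$ with initial point~$-\infty$, for any~$\alpha>0$, whose symbol is~$(i\eta)^\alpha$.

A \emph{stable generator} is a homogeneous operator of order~$\sigma\in(0,2)$ of the form
\begin{equation}\label{stable}
A\phi(y)=\beta\cdot D\phi(y)+\int_{\Sp^{d-1}}\int_0^\infty
\Big(\phi(y+r\theta)-\phi(y)-r\mathbf 1_{\{r<1\}}\,\theta\cdot D\phi(y)\Big)\frac{dr}{r^{1+\sigma}}\,d\mu(\theta),
\end{equation}
with~$\beta\in\R^d$ and~$\mu\ge0$. Examples are $-(-\Delta)^s$ and~$-D_t^\alpha$, with $s,\alpha\in(0,1)$.\medskip

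We split the variables as
$$X=(x,y)\in\R^n\times\R^d=\R^N,\qquad n\ge0,\quad d\ge1,$$
where any coordinate may play the role of time. We consider the operator
$$\Lambda:=L+\mathcal P.$$
Here~$L$ is a homogeneous operator in the variables~$y$, with symbol~$\ell$ and order~$\sigma$. The operator~$\mathcal P$, which may be zero, is the sum of a differential operator in~$X$, of any order and with real constant coefficients, and of finitely many homogeneous operators in~$x$. We assume that
\begin{equation}\label{sign}
\Re\ell(\eta)>0\ \text{ for }\eta\ne0,\quad\text{and the symbol of $\mathcal P$ has nonnegative real part.}
\end{equation}

The equation may also depend nonlinearly on stable generators~$A_1,\dots,A_J$, with~$J\ge0$, having symbols~$\ell_j$ and orders~$\sigma_j$. The first~$J_0\ge0$ of them act on~$y$ and the others act on~$x$. The nonlocality assumption is that
\begin{equation}\label{indep}
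\text{there is no identity }\ p_0\,\ell+\sum_{j=1}^{J_0}p_j\,\ell_j=q\ \text{ with $p_0\not\equiv0$},
\end{equation}
where~$p_0,\dots,p_{J_0},q$ are complex polynomials on~$\R^d$. If~$J_0=0$, or more generally if $\sigma_j-\sigma\notin\Z$ for~$1\le j\le J_0$, this just says that~$\ell$ is not a rational function. In this case one can take $L=(-\Delta_y)^s$ with any~$s\notin\N$, or one of the two operators~$\pm D_t^\alpha$ with any~$\alpha\notin\N$.

Finally, let~$F=F(X,u,p,M,w)$ be a~$C^\infty$ function of $X\in\R^N$, $u\in\R$, $p\in\R^N$, a symmetric $N\times N$ matrix~$M$, and~$w\in\R^J$. We suppose that it is \emph{degenerate elliptic}, namely
\begin{equation}\label{ell}
D_MF\ge0\ \text{ as a matrix},\qquad \partial_{w_j}F\ge0\ \text{ for }j=1,\dots,J.
\end{equation}
Our main result is the following:

\begin{theorem}\label{main}
Assume~\eqref{sign}, \eqref{indep} and~\eqref{ell}. Let $k\in\N$, $f\in C^k(\overline{B_1})$ and~$\epsilon>0$. Then there exists~$u\in C^\infty(\R^N)$ such that
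\begin{equation}\label{eq}
\begin{cases}
\Lambda u=F(X,u,Du,D^2u,A_1u,\dots,A_Ju)&\text{in }B_1,\\
u=0&\text{in }\R^N\setminus(-3,3)^N,
\end{cases}
\end{equation}
and
$$\|u-f\|_{C^k(\overline{B_1})}<\epsilon .$$
\end{theorem}

We stress that no growth, convexity or nondegeneracy of~$F$ is assumed, nor any monotonicity in~$u$, and that~$f$ need not be small. The support of~$u$ stays in a fixed cube, so the Caputo derivatives can be taken with the initial point~$-3$, whatever~$\epsilon$ is.\medskip

Let us list some particular cases. When $L=D_t^\alpha$ with~$\alpha\in(0,1)$, the theorem applies to
$$D_t^\alpha u=F(x,t,u,D_xu,D_x^2u)$$
for every smooth degenerate elliptic~$F$. This includes the time-fractional mean curvature flow of graphs, the porous medium equation $D_t^\alpha u=\Delta(u^3)$ and the flow of the infinity Laplacian. It also applies to $D_t^\alpha u=\Phi(-(-\Delta_x)^su)$, for~$s\in(0,1)$ and any smooth nondecreasing~$\Phi$.

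When $L=(-\Delta_y)^s$, it applies to
$$\partial_tu+(-\Delta_y)^su=F(y,t,u,D_yu)$$
for every smooth~$F$, hence to the fractional Allen--Cahn, logistic, Burgers and Hamilton--Jacobi equations, however small~$s$ is. Kinetic equations, in which the diffusion acts only on the velocity, are covered as well, and so are dispersive terms such as~$\mathcal P=\partial_y^3$.

To our knowledge, in this generality the result is new even for linear equations with variable coefficients.\medskip

For constant coefficients, no sign condition is needed in~\cite{DSV19,CDV18}, and the indefinite operators treated there are not all contained in Theorem~\ref{main}. One might thus suspect that~\eqref{ell} is an artifact of the proof. Our second result shows that it is not. We denote by~$L^1_s$ the space of functions with $\|u\|_{L^1_s}:=\int_{\R^N}|u|\,(1+|X|)^{-N-2s}\,dX<\infty$.

\begin{theorem}\label{counter}
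Let~$N\ge1$ and $s\in(0,1)$. Let~$H$ be a symmetric matrix with a negative eigenvalue, and let~$Z\subset B_1$ be a nonempty compact set with empty interior. Then there exist $a,c\in C_0^\infty(B_1)$ and $b\in C_0^\infty(B_1,\R^N)$, with~$a\ge0$, such that every distributional solution $u\in C(B_1)\cap L^1_s$ of
\begin{equation}\label{lin}
(-\Delta)^su=a\,\tr(HD^2u)+b\cdot Du+cu\qquad\text{in }B_1
\end{equation}
vanishes on~$Z$. The coefficients can be taken arbitrarily small in any given~$C^k$ norm.
\end{theorem}

Since the measure of~$Z$ can be close to that of~$B_1$, density fails here even in~$L^1(B_1)$. Let us say that an equation in~$B_1$ has the \emph{density property} if its solutions in~$C_0^\infty(\R^N)$ are dense in~$C^k(\overline{B_1})$ for all~$k$. Theorems~\ref{main} and~\ref{counter} immediately give the following answer to the problem about~\eqref{DSV}.

\begin{corollary}
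Let~$N\ge1$ and~$s\in(0,1)$.
\begin{enumerate}
\item[(i)] Equation~\eqref{DSV} has the density property for every smooth~$F$ if and only if~$m\le1$. For~$m=2$, it has the density property for every smooth degenerate elliptic~$F$.
\item[(ii)] Given a symmetric matrix~$H$, equation~\eqref{lin} has the density property for all smooth $a\ge0$, $b$ and~$c$ if and only if~$H\ge0$.
\end{enumerate}
\end{corollary}

The Bellman and Isaacs equations of stochastic control have nonsmooth nonlinearities and involve infinitely many operators, so they need a different argument. Fix~$\delta\in(0,1/2)$, and let~$\mathfrak D$ be the family of all the operators
\begin{align}
\mathcal D\phi(X)&=\int_0^\infty\frac{\phi(X+r\theta)+\phi(X-r\theta)-2\phi(X)}{r^{1+\sigma}}\,dr,&&\sigma\in[\delta,2-\delta],\label{two}\\
\text{and}\quad\mathcal D\phi(X)&=\int_0^\infty\frac{\phi(X+r\theta)-\phi(X)}{r^{1+\sigma}}\,dr,&&\sigma\in[\delta,1-\delta],\label{one}
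\end{align}
with~$\theta\in\Sp^{N-1}$. Up to negative factors, these are the fractional Laplacians and the Caputo derivatives along all directions. Consider an equation
\begin{equation}\label{isaacs}
\inf_{a}\,\sup_{b}\int_{\mathfrak D}\mathcal Du(X)\,d\mu_{a,b,X}(\mathcal D)=0\qquad\text{in }B_1,
\end{equation}
where the~$\mu_{a,b,X}$ are finite positive measures with masses bounded away from zero. They may depend on~$X$ in any way, so variable orders and singular kernels are allowed. All the viscosity solutions of~\eqref{isaacs} satisfy\footnote{We only use the following meaning of~\eqref{extremal}. If $\phi\in C_0^\infty(\R^N)$, $\phi\ge u$ in~$\R^N$ and $\phi(X)=u(X)$ at some~$X\in B_1$, then $\sup_{\mathcal D}\mathcal D\phi(X)\ge0$; and the same holds for~$-u$.}
\begin{equation}\label{extremal}
\inf_{\mathcal D\in\mathfrak D}\mathcal Du\le0\le\sup_{\mathcal D\in\mathfrak D}\mathcal Du\qquad\text{in }B_1 .
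\end{equation}
It turns out that the exterior datum can be chosen without knowing the equation:

\begin{theorem}\label{univ}
Let $k\in\N$, $f\in C^k(\overline{B_1})$ and~$\epsilon>0$. There exists~$g\in C_0^\infty(\R^N)$ such that
\begin{equation}\label{univ1}
\|g-f\|_{C^k(\overline{B_1})}+\sup_{\mathcal D\in\mathfrak D}\|\mathcal Dg\|_{C^k(\overline{B_1})}\le\epsilon,
\end{equation}
and such that every viscosity solution~$u\in C(\R^N)$ of~\eqref{extremal} with~$u=g$ outside~$B_1$ satisfies $\|u-f\|_{L^\infty(B_1)}\le\epsilon$.
\end{theorem}

Hence the solutions of~\eqref{isaacs} are dense in~$C(\overline{B_1})$ whenever the Dirichlet problem is solvable for smooth data. This is the case, for instance, for translation invariant equations whose kernels are even and uniformly comparable to that of~$(-\Delta)^s$, see~\cite{CS,Mou}. The homogeneity of the kernels matters here: in Proposition~\ref{bell} we exhibit a translation invariant, uniformly elliptic Bellman equation whose solutions are not dense.\medskip

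Let us describe the idea behind Theorem~\ref{main}. Instead of fixing the exterior datum and then solving the equation, we let the exterior values depend linearly on the unknown interior ones. This is done so that, in the ball, the operator~$L$ produces an additional damping term acting on~$u-f$. The linear theory gives such a term for finitely many frequencies at a time, at a large cost. We let the strength of the damping tend to infinity with the frequency, slowly enough for the exterior values to remain smooth. An unbounded damping absorbs the constants in the energy estimates of every order, and a Galerkin scheme then converges in~$C^\infty$.

Several ingredients have earlier sources. Feedback on finitely many modes is a standard tool of control theory, see e.g.~\cite{AT}. Solving degenerate equations with a large zeroth order term by Sobolev estimates goes back to Moser~\cite{Mos} and Kohn and Nirenberg~\cite{KN}, and our Galerkin scheme is in the spirit of Kato~\cite{Kat}. The proof of Theorem~\ref{counter} is inspired by H\"ormander's method for nonsolvable equations~\cite{Hor} and by Nirenberg's equations with only trivial solutions~\cite{Nir}. That of Theorem~\ref{univ} is a form of Richardson extrapolation.\medskip

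The paper proceeds as follows. Section~\ref{s:lin} contains the linear approximation lemma, and Section~\ref{s:damp} uses it to build the damping. Section~\ref{s:en} is devoted to the energy estimates. The proof of Theorem~\ref{main} is completed in Section~\ref{s:proof}. Sections~\ref{s:counter} and~\ref{s:univ}, which are independent of the previous ones, contain the proofs of Theorems~\ref{counter} and~\ref{univ}.

\section{Prescribing fractional derivatives by means of exterior data}\label{s:lin}

In this section we work in the variables~$y$ only. We set
$$\mathcal B:=\{y\in\R^d:\ |y|\le3/2\},\qquad W:=\{y\in\R^d:\ 2<|y|<3\}.$$
We show that data supported in~$W$ can give any approximate value to~$L$ in~$\mathcal B$, while being almost invisible to the other operators. We use duality, as in~\cite{GSU}. The separation of the operators is akin to the entanglement principle of~\cite{FKU,FL}, but here it follows from homogeneity alone.

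\begin{lemma}\label{runge}
Assume~\eqref{indep}. For all~$k\in\N$, $h\in C^k(\mathcal B)$ and~$\epsilon>0$ there exists~$g\in C_0^\infty(W)$ such that
$$\|Lg-h\|_{C^k(\mathcal B)}+\sum_{j=1}^{J_0}\|A_jg\|_{C^k(\mathcal B)}\le\epsilon .$$
\end{lemma}

\begin{proof}
We write $A_0:=L$, $\ell_0:=\ell$ and $\sigma_0:=\sigma$, and we denote by~$\mu_j$ the measure associated with~$A_j$ in~\eqref{kernel}. If the claim is false, the Hahn--Banach Theorem gives continuous linear functionals $T_0,\dots,T_{J_0}$ on~$C^k(\mathcal B)$, with~$T_0\ne0$, such that the tempered distribution
$$U(g):=\sum_{j=0}^{J_0}T_j(A_jg)$$
vanishes in~$W$. We claim that
\begin{equation}\label{supp}
U=0\qquad\text{in }\{|y|>2\}.
\end{equation}
To check this, take $g(y)=p(y)\psi(|y|)$, where~$p$ is a polynomial and $\psi\in C_0^\infty((2,\infty))$. If $|y|<2<R$ and~$\theta\in\Sp^{d-1}$, the only positive solution of~$|y+r\theta|=R$ is
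$$r=r(y,\theta,R)=-y\cdot\theta+\sqrt{R^2-|y|^2+(y\cdot\theta)^2}.$$
Changing variable in~\eqref{kernel}, we find for~$|y|<2$ that
$$A_jg(y)=\int_2^\infty\psi(R)\,H_j(y,R)\,dR,\qquad
H_j(y,R):=\int_{\Sp^{d-1}}p(y+r\theta)\,\frac{\partial_Rr}{r^{1+\sigma_j}}\,d\mu_j(\theta).$$
The last integrand is real analytic in~$(y,\theta,R)$, and the sphere is compact. Hence $R\mapsto H_j(\cdot,R)$ is real analytic from~$(2,\infty)$ to~$C^k(\mathcal B)$. The analytic function $\sum_jT_j(H_j(\cdot,R))$ vanishes for~$R\in(2,3)$, and thus for all~$R>2$. So~$U(g)=0$ for all~$g$ of this form. Any test function supported in~$\{|y|>2\}$ is a limit of such functions: take~$\psi(|y|)=1$ on its support and approximate it by polynomials, locally in~$C^\infty$. This proves~\eqref{supp}.

By~\eqref{supp}, the function $\Theta(\eta):=U(e^{i\eta\cdot y})$ is entire, and so are $\Theta_j(\eta):=T_j(e^{i\eta\cdot y})$. Writing~$g$ and~$A_jg$ by Fourier inversion in the definition of~$U$, we get
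$$\sum_{j=0}^{J_0}\ell_j\,\Theta_j=\Theta\qquad\text{in }\R^d .$$
Let $\Theta_j^\nu$ and~$\Theta^\nu$ be the homogeneous terms of degree~$\nu$ in the Taylor series of these functions. Then, for~$\eta\in\R^d$ and~$t>0$,
$$\sum_{j=0}^{J_0}\sum_{\nu\ge0}t^{\sigma_j+\nu}\,\ell_j(\eta)\,\Theta_j^\nu(\eta)=\sum_{\nu\ge0}t^\nu\,\Theta^\nu(\eta).$$
The exponents form a discrete set which is bounded below. Letting~$t\searrow0$, we see that each power of~$t$ has the same coefficient on both sides. Since~$T_0\ne0$ and polynomials are dense in~$C^k(\mathcal B)$, we have~$\Theta_0^\nu\not\equiv0$ for some~$\nu$. The coefficient of~$t^{\sigma+\nu}$ then gives an identity as in~\eqref{indep} with~$p_0=\Theta_0^\nu$, which is a contradiction.
\end{proof}

\section{An extension operator which produces an unbounded damping}\label{s:damp}

Let $\T:=(\R/2\pi\Z)^N$. We regard the elements of~$C^\infty(\T)$ as real periodic functions on~$\R^N$, and we write
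$$v(x,y)=\sum_{(\xi,\eta)\in\Z^n\times\Z^d}\hat v(\xi,\eta)\,e^{i(\xi\cdot x+\eta\cdot y)}.$$
When~$n=0$, the only value of~$\xi$ is~$0$. For~$k\ge1$ we use the scalar product
$$\langle v,w\rangle_k:=\int_\T vw+\sum_{|\alpha|=k}\int_\T\partial^\alpha v\,\partial^\alpha w .$$
The corresponding norm has the form $\|v\|_k^2=\sum\varpi_k|\hat v|^2$, with weights~$\varpi_k(\xi,\eta)$ comparable to~$(1+|\xi|+|\eta|)^{2k}$.

The next result is the key step towards Theorem~\ref{main}. It is essential that the constants~$C_k$ do not depend on~$m_0$.

\begin{proposition}\label{ext}
Assume~\eqref{sign} and~\eqref{indep}. There are constants~$C_k$, $k\ge1$, such that, for every integer~$m_0\ge1$, there exist linear maps $E:C^\infty(\T)\to C^\infty(\R^N)$ and $\Pi,R_0,\dots,R_J:C^\infty(\T)\to C^\infty(\T)$ with the following properties.
\begin{enumerate}
\item[(i)] The function~$Ev$ vanishes outside~$(-3,3)^N$, and in~$B_1$ we have
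$$Ev=v,\qquad \Lambda Ev=(\Lambda+\Pi)v+R_0v,\qquad A_jEv=A_jv+R_jv\quad(1\le j\le J).$$
\item[(ii)] We have $\|R_jv\|_k\le C_k\|v\|_k$ for all~$k\ge1$ and~$0\le j\le J$.
\item[(iii)] The map~$\Pi$ is a Fourier multiplier, and the real part~$\omega$ of the symbol of~$\Lambda+\Pi$ satisfies
$$\omega\ge m_0\ \text{ on }\Z^N\qquad\text{and}\qquad\lim_{|\xi|+|\eta|\to\infty}\omega(\xi,\eta)=+\infty .$$
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the building blocks.} For each integer~$m\ge1$, let
$$\mathcal K_m:=\{\eta\in\Z^d:\ \Re\ell(\eta)<m\}.$$
This set is symmetric, and it is finite by~\eqref{sign}. We apply Lemma~\ref{runge} to the real and imaginary parts of~$me^{i\eta\cdot y}$, for~$\eta\in\mathcal K_m$. This gives complex valued functions $g_{m,\eta}\in C_0^\infty(W)$, with $g_{m,-\eta}=\overline{g_{m,\eta}}$, such that the errors
$$r^0_{m,\eta}:=Lg_{m,\eta}-me^{i\eta\cdot y},\qquad r^j_{m,\eta}:=A_jg_{m,\eta}\quad(1\le j\le J_0)$$
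satisfy $\sum_{\eta\in\mathcal K_m}\|r^j_{m,\eta}\|_{C^m(\mathcal B)}\le1$. These choices are made once and for all, independently of~$m_0$. For a given~$k$ there are only finitely many~$m<k$, and so
\begin{equation}\label{err}
\sup_{m\ge1}\sum_{\eta\in\mathcal K_m}\|r^j_{m,\eta}\|_{C^k(\mathcal B)}<\infty\qquad\text{for all $k$ and }0\le j\le J_0 .
\end{equation}

\emph{Step 2: the choice of the damping.} We set $c_m:=m+\max_{\eta\in\mathcal K_m}\|g_{m,\eta}\|_{C^m(\R^d)}$ and, for~$\xi\in\Z^n$,
$$m(\xi):=\max\big(\{m_0\}\cup\{m\ge1:\ c_m\le|\xi|\}\big).$$
This function is even, it satisfies $m_0\le m(\xi)\le m_0+|\xi|$, and it tends to infinity with~$|\xi|$. Moreover, if $m(\xi)>\max\{m_0,k\}$, then $\|g_{m(\xi),\eta}\|_{C^k}\le c_{m(\xi)}\le|\xi|$. Therefore
\begin{equation}\label{cost}
\|g_{m(\xi),\eta}\|_{C^k(\R^d)}\le C(k,m_0)+|\xi|\qquad\text{for all $\xi\in\Z^n$ and }\eta\in\mathcal K_{m(\xi)} .
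\end{equation}
We define
\begin{align*}
\Pi v&:=\sum_{\xi\in\Z^n}\sum_{\eta\in\mathcal K_{m(\xi)}}m(\xi)\,\hat v(\xi,\eta)\,e^{i(\xi\cdot x+\eta\cdot y)}\\
\text{and}\qquad Sv&:=\sum_{\xi\in\Z^n}\sum_{\eta\in\mathcal K_{m(\xi)}}\hat v(\xi,\eta)\,e^{i\xi\cdot x}\,g_{m(\xi),\eta}(y).
\end{align*}
By~\eqref{cost} and the rapid decay of~$\hat v$, both series converge uniformly with all their derivatives. Their sums are real, and~$Sv=0$ when~$y\notin W$. Distinguishing whether or not~$\eta$ belongs to~$\mathcal K_{m(\xi)}$, we deduce from~\eqref{sign} that
$$\omega(\xi,\eta)\ge\max\{m(\xi),\,\Re\ell(\eta)\},$$
which proves~(iii).

\emph{Step 3: the extension.} Let~$\chi_1(x)$ and~$\chi_2(y)$ be smooth cutoffs, equal to~$1$ in the balls of radius~$2$ and compactly supported in those of radius~$3$, with~$\chi_1:=1$ if~$n=0$. We set $\chi:=\chi_1\chi_2$ and
$$Ev:=\chi v+\chi_1Sv .$$
Then~$Ev=v$ in~$B_2$ and~$Ev=0$ outside~$(-3,3)^N$. We examine the two summands in~$B_{3/2}$.

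Let~$T$ be a homogeneous operator of order~$\tau$ acting on~$x$ or on~$y$. By~\eqref{kernel},
$$T(\chi v)(X)-Tv(X)=\int\!\!\int_{1/2}^\infty\big((\chi-1)v\big)(X+r\theta)\,\frac{dr}{r^{1+\tau}}\,d\mu(\theta)\qquad\text{for }X\in B_{3/2}.$$
By Minkowski's inequality and the periodicity of~$v$, the norm of this function in~$H^k(B_{3/2})$ is at most~$C_k\|v\|_k$. For a differential operator, the same difference is zero.

The function~$\chi_1Sv$ vanishes identically for~$|y|<2$. Hence it is annihilated in~$B_{3/2}$ by differential operators and by the operators acting on~$x$. For the remaining operators, we have in~$B_{3/2}$ that
$$L(\chi_1Sv)=\Pi v+\rho_0\qquad\text{and}\qquad A_j(\chi_1Sv)=\rho_j\quad(1\le j\le J_0),$$
where
$$\rho_j:=\sum_{\xi\in\Z^n}e^{i\xi\cdot x}\sum_{\eta\in\mathcal K_{m(\xi)}}\hat v(\xi,\eta)\,r^j_{m(\xi),\eta}(y).$$
Parseval's identity in~$x$ and~\eqref{err} give
$$\|\rho_j\|^2_{H^k(B_{3/2})}\le C_k\sum_{\xi\in\Z^n}(1+|\xi|)^{2k}\max_{\eta}|\hat v(\xi,\eta)|^2\le C_k\|v\|_k^2,$$
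with constants independent of~$m_0$.

In conclusion, the functions $\Lambda Ev-(\Lambda+\Pi)v$ and $A_jEv-A_jv$ are bounded in~$H^k(B_{3/2})$ by~$C_k\|v\|_k$. We multiply them by a fixed function in~$C_0^\infty(B_{3/2})$ which equals~$1$ in~$B_1$, and we extend the products periodically. This defines~$R_0v$ and~$R_jv$, and~(i) and~(ii) follow.
\end{proof}

\section{Energy estimates for degenerate elliptic nonlinearities}\label{s:en}

Here we show that a degenerate elliptic nonlinearity, although it is of second order, satisfies a one-sided bound with no loss of derivatives. We start with the terms of highest order. Given a linear operator~$T$ and a smooth coefficient~$\gamma$ on~$\T$, let
$$\mathcal Q_k(\gamma,T,v):=\sum_{|\alpha|=k}\int_\T\Big(\gamma\,\partial^\alpha Tv+\sum_{i=1}^N\alpha_i\,\partial_i\gamma\;\partial^{\alpha-e_i}Tv\Big)\,\partial^\alpha v .$$
If~$\gamma$ and~$Tv$ are matrix valued, their products are understood as scalar products.

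\begin{lemma}\label{top}
Let~$k\ge1$. We have $\mathcal Q_k(\gamma,T,v)\le C\|\gamma\|_{C^2}\|v\|_k^2$ for all~$v\in C^\infty(\T)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $T$ is bounded with respect to~$\|\cdot\|_k$;
\item[(b)] $T=\partial_l$ for some~$l$;
\item[(c)] $T=D^2$, and $\gamma=(\gamma^{lm})$ is symmetric and nonnegative definite;
\item[(d)] $T=A$ is a stable generator in~$x$ or in~$y$, and~$\gamma\ge0$.
\end{enumerate}
The constant~$C$ depends only on~$N$, $k$, the norm of~$T$ in case~(a), and~$A$ in case~(d).
\end{lemma}

\begin{proof}
Case~(a) is the Cauchy--Schwarz inequality. In the other cases we write $\phi:=\partial^\alpha v$ and, when~$\alpha_i\ne0$, $w:=\partial^{\alpha-e_i}v$, so that~$\phi=\partial_iw$. We have to bound from above the integrals
$$\int_\T\gamma\,T\phi\;\phi\qquad\text{and}\qquad\int_\T\partial_i\gamma\;Tw\;\partial_iw .$$
In case~(b), the first one equals $-\frac12\int\partial_l\gamma\,\phi^2$, and the second one contains only derivatives of~$v$ of order~$k$.

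In case~(c), summing over~$l$ and~$m$,
$$\int_\T\gamma^{lm}\,\partial_{lm}\phi\;\phi=\frac12\int_\T\partial_{lm}\gamma^{lm}\,\phi^2-\int_\T\gamma^{lm}\partial_l\phi\,\partial_m\phi\le C\|\gamma\|_{C^2}\|v\|_k^2 .$$
For the second integral it suffices to integrate by parts once, using the identity
$$2\,\partial_{lm}w\,\partial_iw=\partial_l(\partial_mw\,\partial_iw)+\partial_m(\partial_lw\,\partial_iw)-\partial_i(\partial_lw\,\partial_mw).$$

In case~(d), with~$\mu$ and~$\sigma$ as in~\eqref{stable}, we set
$$\Gamma(\phi)(X):=\int\!\!\int_0^\infty\big(\phi(X+r\theta)-\phi(X)\big)^2\frac{dr}{r^{1+\sigma}}\,d\mu(\theta),\qquad
\Gamma_k:=\sum_{|\alpha|=k}\Gamma(\partial^\alpha v).$$
Then $2\phi A\phi=A(\phi^2)-\Gamma(\phi)$. The adjoint~$A^*$ is also of the form~\eqref{stable}, so that $|A^*\gamma|\le C\|\gamma\|_{C^2}$. Hence
\begin{equation}\label{good}
\sum_{|\alpha|=k}\int_\T\gamma\,A\partial^\alpha v\;\partial^\alpha v\le C\|\gamma\|_{C^2}\|v\|_k^2-\frac12\int_\T\gamma\,\Gamma_k .
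\end{equation}
Now we write $A=A'+A''$, where~$A'$ is the part of the integral in~\eqref{stable} with~$r<1$. Clearly $\|A''w\|_{L^2}\le C\|v\|_k$. Moreover,
$$w(X+r\theta)-w(X)-r\theta\cdot Dw(X)=\int_0^r\theta\cdot\big(Dw(X+t\theta)-Dw(X)\big)\,dt .$$
We integrate first in~$r$ and then use the Cauchy--Schwarz inequality. Since $\int_0^1t^{1-\sigma}dt<\infty$, we obtain
$$|A'w(X)|\le\frac1\sigma\int\!\!\int_0^1|Dw(X+t\theta)-Dw(X)|\,\frac{dt}{t^\sigma}\,d\mu(\theta)\le C\,\Gamma_k(X)^{1/2}.$$
Since~$\gamma\ge0$ in the whole of~$\R^N$, Taylor's formula gives the classical inequality $|D\gamma|^2\le C\|\gamma\|_{C^2}\,\gamma$. Consequently, the terms of~$\mathcal Q_k$ that contain~$D\gamma$ add up to at most
$$C\|\gamma\|_{C^2}\|v\|_k^2+C\|\gamma\|_{C^2}^{1/2}\int_\T(\gamma\,\Gamma_k)^{1/2}|D^kv|
\le C\|\gamma\|_{C^2}\|v\|_k^2+\frac12\int_\T\gamma\,\Gamma_k ,$$
up to renaming~$C$. Adding~\eqref{good} completes the proof.
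\end{proof}

With the operators~$R_j$ of Proposition~\ref{ext}, we now set
$$\mathbf Jv:=\big(v,\,Dv,\,D^2v,\,A_1v+R_1v,\dots,\,A_Jv+R_Jv\big).$$

\begin{proposition}\label{tame}
Let~$G(X,z)$ be a smooth function of~$X\in\T$ and~$z=(u,p,M,w)$ which satisfies~\eqref{ell}. Let~$k_0>N/2+4$ be an integer. For every~$k\ge k_0$ there is a constant~$C_k$, independent of~$m_0$, such that
$$\langle G(\cdot,\mathbf Jv),v\rangle_k\le C_k\big(\|v\|_k^2+\|v\|_k\big)$$
for all~$v\in C^\infty(\T)$ with~$\|v\|_{k_0}\le1$.
\end{proposition}

\begin{proof}
Let~$z:=\mathbf Jv$ and $\gamma:=D_zG(\cdot,z)$. The operators~$A_j$ have order less than~$2$. Thus Proposition~\ref{ext}(ii) and the Sobolev embedding give
\begin{equation}\label{low}
\|z\|_{k-2}\le C_k\|v\|_k,\qquad\|z\|_{C^2}\le C,\qquad\|\gamma\|_{C^2}\le C .
\end{equation}
For~$|\alpha|=k$, the chain rule yields
\begin{equation}\label{faa}
\partial^\alpha\big[G(\cdot,z)\big]=\gamma\cdot\partial^\alpha z+\sum_{i=1}^N\alpha_i\,\partial_i\gamma\cdot\partial^{\alpha-e_i}z+\rho_\alpha .
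\end{equation}
Here~$\rho_\alpha$ is a finite sum of terms, each of which is a derivative of~$G$ at~$(X,z)$ times a product of derivatives of~$z$. These derivatives of~$z$ have orders at most~$k-2$, and their orders add up to at most~$k$. We claim that
\begin{equation}\label{rem}
\|\rho_\alpha\|_{L^2}\le C_k\big(1+\|z\|_{k-2}\big).
\end{equation}
Indeed, by~\eqref{low}, the derivatives of~$G$ and the factors of order at most~$2$ are bounded. This proves the claim for the terms in which at most one factor has order~$3$ or more. For the other terms we use the Gagliardo--Nirenberg--Moser inequality
$$\|\partial^{\beta_1}\phi_1\cdots\partial^{\beta_q}\phi_q\|_{L^2}\le C\sum_{l=1}^q\|\phi_l\|_{H^\nu}\prod_{l'\ne l}\|\phi_{l'}\|_{L^\infty},\qquad\nu=|\beta_1|+\dots+|\beta_q|,$$
see~\cite[Chapter~13, Section~3]{Tay}. We apply it to the factors of order~$3$ or more, taking the~$\phi_l$ among the components of~$D^2z$. As~$q\ge2$, we have~$\nu\le k-4$, and~\eqref{rem} follows.

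We multiply~\eqref{faa} by~$\partial^\alpha v$, integrate, and sum over~$|\alpha|=k$. The first two terms on the right give a finite sum of quantities~$\mathcal Q_k$. Each of them is covered by Lemma~\ref{top}, thanks to~\eqref{ell} and Proposition~\ref{ext}(ii). The last term is estimated by~\eqref{low} and~\eqref{rem}. Since also $\int_\T G(\cdot,z)\,v\le C\|v\|_k$, the proof is complete.
\end{proof}

\section{Exact solutions near any given function, and proof of Theorem~\ref{main}}\label{s:proof}

Since polynomials are dense in~$C^k(\overline{B_1})$, we may suppose that~$f\in C_0^\infty(B_2)$. We fix an integer $k_0>k+N/2+4$, and we take~$\epsilon_0\in(0,1)$ so small that $\|v\|_{k_0}\le\epsilon_0$ implies~$\|v\|_{C^k}<\epsilon$.

\subsection{Reduction to a damped equation on the torus}

Let $\zeta\in C_0^\infty(B_2)$, with~$\zeta\ge0$ and~$\zeta=1$ in~$B_1$. We set $z_f:=(f,Df,D^2f,A_1f,\dots,A_Jf)$ and
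$$G(X,z):=\zeta(X)\,\Big(F\big(X,z_f(X)+z\big)-\Lambda f(X)\Big),$$
extended periodically in~$X$. This function is smooth and satisfies~\eqref{ell}. With the operators of Proposition~\ref{ext}, we define
$$\mathcal N(v):=G(\cdot,\mathbf Jv)-R_0v .$$
By Propositions~\ref{ext} and~\ref{tame}, there are constants~$C_j$, independent of~$m_0$, such that
\begin{equation}\label{N}
\langle\mathcal N(v),v\rangle_j\le C_j\big(\|v\|_j^2+\|v\|_j\big)\qquad\text{if }j\ge k_0\text{ and }\|v\|_{k_0}\le1 .
\end{equation}
We can therefore choose
\begin{equation}\label{m0}
m_0>C_{k_0}\Big(1+\frac1{\epsilon_0}\Big).
\end{equation}
It is enough to find~$v\in C^\infty(\T)$ such that
\begin{equation}\label{torus}
(\Lambda+\Pi)v=\mathcal N(v)\qquad\text{and}\qquad\|v\|_{k_0}\le\epsilon_0 .
\end{equation}
Indeed, in this case $u:=f+Ev$ is smooth and vanishes outside~$(-3,3)^N$. By Proposition~\ref{ext}(i), in~$B_1$ we have that~$u-f=v$ and
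$$\Lambda u=\Lambda f+G(X,\mathbf Jv)=F(X,z_f+\mathbf Jv)=F(X,u,Du,D^2u,A_1u,\dots,A_Ju),$$
as required.

\subsection{Solution of the damped equation}

Let~$V_\nu$ be the space of real trigonometric polynomials of degree at most~$\nu$, and let~$P_\nu$ be the corresponding truncation of the Fourier series. It is the orthogonal projection onto~$V_\nu$ for all the products~$\langle\cdot,\cdot\rangle_j$. The map
$$\Phi(v):=(\Lambda+\Pi)v-P_\nu\,\mathcal N(v)$$
is continuous from~$V_\nu$ to itself. If~$v\in V_\nu$ and~$\|v\|_{k_0}=\epsilon_0$, then Proposition~\ref{ext}(iii), \eqref{N} and~\eqref{m0} give
$$\langle\Phi(v),v\rangle_{k_0}\ge m_0\epsilon_0^2-C_{k_0}(\epsilon_0^2+\epsilon_0)>0 .$$
By Brouwer's Theorem there exists~$v_\nu\in V_\nu$ with $\Phi(v_\nu)=0$ and $\|v_\nu\|_{k_0}\le\epsilon_0$.

We now show that~$v_\nu$ is bounded in all the Sobolev norms. Let~$j\ge k_0$. From~\eqref{N} and the identity $\langle\Phi(v_\nu),v_\nu\rangle_j=0$, we get
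$$\sum_{\Z^N}\omega\,\varpi_j\,|\hat v_\nu|^2\le2C_j\|v_\nu\|_j^2+C_j .$$
By Proposition~\ref{ext}(iii), we have~$\omega\ge2C_j+1$ outside a finite set of frequencies. As $\|v_\nu\|_{L^2}\le1$, this set contributes to~$\|v_\nu\|_j^2$ at most a constant~$C_j'$, independent of~$\nu$. Hence
$$(2C_j+1)\big(\|v_\nu\|_j^2-C_j'\big)\le2C_j\|v_\nu\|_j^2+C_j ,$$
which bounds~$\|v_\nu\|_j$ uniformly in~$\nu$.

Thus a subsequence of~$v_\nu$ converges in~$C^\infty(\T)$ to some~$v$. The maps $\Lambda+\Pi$ and~$\mathcal N$ are continuous on~$C^\infty(\T)$, so~$v$ satisfies~\eqref{torus}. This proves Theorem~\ref{main}.\qed

\begin{remark}
Given~$f\in C_0^\infty(B_2)$, it suffices that~$F$ be smooth and satisfy~\eqref{ell} in a neighborhood of $\{(X,z_f(X)):\ X\in\overline{B_1}\}$. To see this, take~$\zeta$ supported close to~$\overline{B_1}$, and replace the bound $\|v\|_{k_0}\le1$ with a smaller one throughout the proof. For example, if~$\alpha\in(0,1)$, every smooth~$f$ with~$D_x^2f>0$ in~$\overline{B_1}$ is a limit of solutions of $D_t^\alpha u=\log\det D_x^2u$.
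\end{remark}

\section{Loss of density without ellipticity, and proof of Theorem~\ref{counter}}\label{s:counter}

Multiplying~$H$ by a positive number, we may suppose that $He\cdot e=-1$ for some unit vector~$e$. We write $\Delta_H:=\tr(HD^2)$.

The next lemma provides small coefficients for which the adjoint equation can almost be solved with a probability density on the right hand side. The idea is to choose a wave packet first, and then to fit the coefficients to it.

\begin{lemma}\label{packet}
Let~$B\subset B_1$ be a ball, $k\in\N$ and~$\epsilon>0$. There exist real functions $a,b,c,\psi,\rho\in C_0^\infty(B)$, with
$$a\ge0,\qquad\|a\|_{C^k}+\|b\|_{C^k}+\|c\|_{C^k}\le\epsilon,\qquad\rho\ge0,\qquad\int_B\rho=1,$$
such that
\begin{equation}\label{quasi}
\big|(-\Delta)^s\psi-a\,\Delta_H\psi-b\,\partial_e\psi-c\,\psi+\rho\big|\le\frac{\epsilon}{(1+|X|)^{N+2s}}\qquad\text{in }\R^N .
\end{equation}
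\end{lemma}

\begin{proof}
By a translation, which changes the weight in~\eqref{quasi} by a bounded factor, we may suppose that~$B=B_r$ with~$r\le1$. We fix $\chi\in C_0^\infty(B_r,[0,1])$ with~$\chi=1$ in~$B_{r/2}$, and we let~$K:=N+k+4$. For a large parameter~$\lambda$, we set
$$\kappa:=(\log\lambda)^2,\qquad\mathcal G(X):=\exp(-\kappa|X|^2),\qquad\phi(X):=\exp(i\lambda\,e\cdot X)\,\mathcal G(X).$$
All the constants below are independent of~$\lambda$. By the choice of~$\kappa$,
\begin{equation}\label{tail}
\text{each Schwartz seminorm of $(1-\chi)\phi$ is $O(\lambda^{-j})$ for every $j$.}
\end{equation}

Let~$p$ be the Taylor polynomial of degree~$K-1$ of $\xi\mapsto|e+\xi|^{2s}$ at the origin. Since~$K>2s$, we have $\big||e+\xi|^{2s}-p(\xi)\big|\le C|\xi|^K$ for all~$\xi\in\R^N$. We insert this in the formula
$$(-\Delta)^s\phi(X)=\frac{\lambda^{2s}\exp(i\lambda\,e\cdot X)}{(2\pi)^N}\int_{\R^N}\Big|e+\frac\xi\lambda\Big|^{2s}\,\widehat{\mathcal G}(\xi)\exp(i\xi\cdot X)\,d\xi ,$$
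and we use that $\int|\xi|^K|\widehat{\mathcal G}|\,d\xi=C\kappa^{K/2}$. In this way we find that
\begin{equation}\label{q0}
\big|(-\Delta)^s\phi-\lambda^{2s}q_0\,\phi\big|\le C\lambda^{2s-K}\kappa^{K/2}\le C\lambda^{2-K}\qquad\text{in }\R^N,
\end{equation}
where $q_0:=\mathcal G^{-1}\,p(-i\nabla/\lambda)\,\mathcal G$. We can also write
$$\partial_e\phi=\lambda\,q_1\phi\qquad\text{and}\qquad\Delta_H\phi=\lambda^2q_2\,\phi .$$
The functions~$q_0$, $q_1$ and~$q_2$ are polynomials of degree less than~$K$. Recalling that~$He\cdot e=-1$, we see that all the coefficients of $q_0-1$, $q_1-i$ and~$q_2-1$ are~$O(\kappa/\lambda)$.

Consider now the equation
$$q_0=a_0\,q_2+b_0\,q_1\qquad\text{in }\overline{B_1}$$
for two real functions~$a_0$ and~$b_0$. Its real and imaginary parts form a linear system whose matrix is the identity up to~$O(\kappa/\lambda)$. For large~$\lambda$ it has a smooth solution, with $a_0=1+O(\kappa/\lambda)$ and $b_0=O(\kappa/\lambda)$ in~$C^k(\overline{B_1})$. We define
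$$a:=\lambda^{2s-2}\chi\,a_0,\qquad b:=\lambda^{2s-1}\chi\,b_0,\qquad c:=\lambda^{-k-1}\chi\cos(\lambda\,e\cdot X).$$
Then~$a\ge0$. Since~$s<1$, the three functions tend to zero in~$C^k$ as~$\lambda\to\infty$.

By construction, $a\Delta_H\phi+b\,\partial_e\phi=\lambda^{2s}\chi q_0\phi$. Thus, by~\eqref{tail} and~\eqref{q0}, the function
$$\mathcal E:=(-\Delta)^s(\chi\phi)-a\,\Delta_H(\chi\phi)-b\,\partial_e(\chi\phi)$$
is bounded by~$C\lambda^{2-K}$ in~$\R^N$. In addition, if~$|X|\ge2$, integrating by parts~$K$ times in the direction~$e$ gives
$$|\mathcal E(X)|=C\left|\int_{B_r}\exp(i\lambda\,e\cdot Y)\,\frac{\chi(Y)\,\mathcal G(Y)}{|X-Y|^{N+2s}}\,dY\right|\le\frac{C\lambda^{-K}\kappa^K}{|X|^{N+2s}} .$$
Altogether,
\begin{equation}\label{E}
|\mathcal E(X)|\le C\lambda^{2-K}(1+|X|)^{-N-2s}\qquad\text{in }\R^N .
\end{equation}

Finally, the function $c\,\Re(\chi\phi)=\lambda^{-k-1}\chi^2\mathcal G\cos^2(\lambda\,e\cdot X)$ is nonnegative. Looking at the ball~$B_{1/\lambda}$, we see that its integral~$I$ is at least~$\lambda^{-k-1-N}/C$. We set $\psi:=\Re(\chi\phi)/I$ and~$\rho:=c\psi$. Then the left hand side of~\eqref{quasi} equals~$|\Re\mathcal E|/I$. By~\eqref{E} and the choice of~$K$, this is at most $C\lambda^{-1}(1+|X|)^{-N-2s}$. It remains to take~$\lambda$ large.
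\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Let~$(z_j)_{j\ge1}$ be a sequence in~$Z$ such that each point of~$Z$ is the limit of a subsequence, and let~$d_0:=\operatorname{dist}(Z,\partial B_1)/2$. We choose inductively balls~$B^j$ whose closures are pairwise disjoint and contained in~$B_{d_0/j}(z_j)\setminus Z$. This is possible because~$Z$ is closed with empty interior, and the previous balls lie at positive distance from~$z_j$.

Given~$k\in\N$ and~$\epsilon\in(0,1)$, we apply Lemma~\ref{packet} in~$B^j$, with~$k+j+2$ and~$2^{-j}\epsilon$ in place of~$k$ and~$\epsilon$. We denote the resulting functions by $a_j,b_j,c_j,\psi_j,\rho_j$. The series $a:=\sum a_j$, $b_*:=\sum b_j$ and $c_*:=\sum c_j$ converge in~$C_0^\infty(B_1)$. The equation
\begin{equation}\label{div}
(-\Delta)^su=\Delta_H(au)-\partial_e(b_*u)+c_*u
\end{equation}
has the form~\eqref{lin}, with $b:=2HDa-b_*e$ and $c:=\Delta_Ha-\partial_eb_*+c_*$. The~$C^k$ norms of its coefficients are at most~$C\epsilon$.

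Let $u\in C(B_1)\cap L^1_s$ solve~\eqref{div} in~$B_1$. We test the equation with~$\psi_j$. In~$B^j$ the functions $a,b_*,c_*$ coincide with $a_j,b_j,c_j$, and so~\eqref{quasi} gives
$$\left|\int_{B^j}u\,\rho_j\right|\le2^{-j}\,\|u\|_{L^1_s}.$$
For any~$z\in Z$, a subsequence of the balls~$B^j$ shrinks to~$z$. Along it, the left hand side tends to~$|u(z)|$, since~$u$ is continuous. Hence~$u(z)=0$.
\end{proof}

\section{One exterior datum for all the equations, and proof of Theorem~\ref{univ}}\label{s:univ}

The datum will be a polynomial multiplied by an explicit oscillating cutoff.

\begin{lemma}\label{rich}
Let~$k\in\N$ and let~$p_0\ge1$ be an integer. There exist functions $\Phi_M\in C_0^\infty(\R^N)$, equal to~$1$ in~$B_1$, such that
$$\lim_{M\to\infty}\ \sup_{\mathcal D\in\mathfrak D}\|\mathcal D(P\,\Phi_M)\|_{C^k(\overline{B_1})}=0$$
for every polynomial~$P$ of degree at most~$p_0$.
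\end{lemma}

\begin{proof}
Let~$T:=2^{p_0}$, and consider the polynomial
$$q(t):=t\left(\frac{T-t}{T-1}\right)^{T-1}.$$
On~$[0,T]$ we have~$0\le q\le1$, and~$q(t)=1$ only for~$t=1$. Hence
$$\tau:=\max\big\{q(t):\ t\in[0,2^{-\delta}]\cup[2^\delta,T]\big\}<1 .$$
Let~$\bar q$ be obtained from~$q$ by replacing the coefficients with their absolute values. Since~$\bar q(0)=0$, there is an integer~$K>k$ with $\bar q(2^{p_0-K})\le1/2$. We fix an even function~$\chi\in C_0^\infty(\R^N)$ with~$\chi=1$ in~$B_1$. Writing $q(t)^M=\sum_ic_it^i$, we define
$$\Phi_M(X):=\sum_ic_i\,\chi(2^{-i}X).$$
In~$B_1$ this function equals~$q(1)^M=1$.

By linearity, we may suppose that~$P$ is homogeneous of degree~$p\le p_0$. Let~$\mathcal D\in\mathfrak D$ have order~$\sigma$, and let~$h:=\mathcal D(P\chi)$. This function is bounded in~$C^K(\overline{B_1})$, uniformly in~$\mathcal D$. By Taylor's formula, $h=\sum_{j<K}h_j+\tilde h$, where~$h_j$ is a homogeneous polynomial of degree~$j$ with uniformly bounded coefficients, and
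$$\|\tilde h(\cdot/R)\|_{C^k(\overline{B_1})}\le CR^{-K}\qquad\text{for all }R\ge1 .$$
By scaling, $\mathcal D\big(P\chi(\cdot/R)\big)=R^{p-\sigma}h(\cdot/R)$. Therefore
$$\mathcal D(P\,\Phi_M)=\sum_{j<K}q\big(2^{p-j-\sigma}\big)^M\,h_j+\sum_ic_i\,2^{i(p-\sigma)}\,\tilde h(2^{-i}\,\cdot).$$
The norm of the last sum in~$C^k(\overline{B_1})$ is at most $C\,\bar q(2^{p_0-K})^M\le C\,2^{-M}$.

As for the first sum, we claim that $|p-j-\sigma|\ge\delta$ whenever~$h_j\ne0$. For the operators in~\eqref{one}, this holds because~$p-j$ is an integer. The operators in~\eqref{two} preserve parity, so~$h_j\ne0$ forces~$p-j$ to be even, and the claim holds again. Hence the norm of the first sum is at most~$C\tau^M$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{univ}]
Let~$\epsilon':=\epsilon/19$. We approximate~$f$ by a polynomial~$P$ and we take $g:=P\,\Phi_M$, with~$M$ large. By Lemma~\ref{rich}, we obtain~\eqref{univ1} with~$\epsilon'$ in place of~$\epsilon$.

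Let $\zeta\in C_0^\infty(B_2,[0,1])$, with~$\zeta=1$ in~$B_1$. For all~$X\in B_1$ and~$\mathcal D\in\mathfrak D$,
$$\mathcal D\zeta(X)\le-\int_3^\infty\frac{dr}{r^3}=-\frac1{18}.$$
Let~$u$ be as in the statement, and suppose that $m:=\max_{\R^N}(u-g)$ is positive. This maximum is attained at some~$X\in B_1$, where~$g+m\zeta$ touches~$u$ from above. By~\eqref{extremal},
$$0\le\sup_{\mathcal D\in\mathfrak D}\mathcal D(g+m\zeta)(X)\le\epsilon'-\frac m{18}.$$
Thus~$u-g\le18\epsilon'$. In the same way~$g-u\le18\epsilon'$, and so $|u-f|\le19\epsilon'=\epsilon$ in~$B_1$.
\end{proof}

We conclude by showing that uniform ellipticity and translation invariance alone do not give density for Bellman equations. The kernels in the next example are smooth away from the origin, but in general they are neither homogeneous nor even.

\begin{proposition}\label{bell}
Let~$s\in(0,1)$ and $K(z):=|z|^{-N-2s}$. There is a family of kernels~$K_a$, equal to~$K$ near the origin and with $K/2\le K_a\le2K$, such that the bounded continuous viscosity solutions of
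\begin{equation}\label{belleq}
\sup_a\ \mathrm{p.v.}\int_{\R^N}\big(u(X+z)-u(X)\big)K_a(z)\,dz=0\qquad\text{in }B_1
\end{equation}
are not dense in~$C(\overline{B_1})$.
\end{proposition}

\begin{proof}
Using a smooth radial cutoff, we write $K=K'+K''$, where both terms are nonnegative, $K'$ is supported in~$B_{1/2}$ and~$K''$ vanishes in~$B_{1/4}$. We take $K_a:=K'+K''(\cdot-a)$, for~$|a|\le r$. Since $|DK''(z)|\le C(1+|z|)^{-N-2s-1}$, the required bounds hold if~$r\in(0,1/10)$ is small.

Let~$L'$ be the operator with kernel~$K'$, let~$c:=\int K''$, and, for a solution~$u$, set
$$w(X):=\int_{\R^N}u(X+z)K''(z)\,dz,\qquad\Psi(X):=\max_{|a|\le r}w(X+a).$$
Equation~\eqref{belleq} says that a constant multiple of~$(-\Delta)^su$ equals the continuous function~$\Psi-w$. For this linear equation, viscosity solutions are distributional solutions, see~\cite[Chapter~3]{FR}. Hence
\begin{equation}\label{Psi}
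\Psi=cu-L'u\qquad\text{in $B_1$, in the sense of distributions.}
\end{equation}
Let~$X\in B_{1/4}$, and let~$a$ attain the maximum that defines~$\Psi(X)$. Then $\Psi\ge w(X+a)=\Psi(X)$ in the ball~$B_r(X+a)$. We test~\eqref{Psi} with the translate of a fixed mollifier supported in this ball. Since~$K'$ is supported in~$B_{1/2}$, we get $\Psi(X)\le C\|u\|_{L^\infty(B_1)}$, with~$C$ independent of~$u$ and~$X$. Using~\eqref{Psi} again,
$$-L'u\le(C+c)\,\|u\|_{L^\infty(B_1)}\qquad\text{in $B_{1/4}$, in the sense of distributions.}$$
This inequality involves only the values of~$u$ in~$B_1$, and it is preserved by uniform limits. It fails near the origin for the function~$\exp(-\kappa|X|^2)$ if~$\kappa$ is large, so this function is not a limit of solutions.
\end{proof}

\end{document}
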